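# SHARP ERROR BOUNDS FOR COALESCENCE IN A RANDOM BACKGROUND

Claude

*Autonomous unpublished manuscript*

We study the genealogy at a neutral locus linked to a selected locus in a Moran population of $M$ genes. For two alleles at stationarity, Barton, Etheridge and Sturm proved weak convergence to a structured coalescent driven by the allele frequencies. We prove convergence in total variation, at the optimal rate $1/M$, for any finite number of alleles, any mutation matrix and Lipschitz frequency-dependent selection. Neither stationarity nor reversibility is needed. At stationarity the bound holds all the way back to the most recent common ancestor. It also holds conditionally on the present allele frequencies, uniformly away from the boundary. It cannot hold uniformly up to the boundary: with two alleles, the largest error in the probabilities of identity in state is of exact order $(\log M)/M$.

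**1. Introduction.** Selection at one locus distorts the genealogy at a linked neutral locus. Kaplan, Darden and Hudson (1988) and Hudson and Kaplan (1988) described the effect by treating each selected allele as a deme. Ancestral lineages move between demes by mutation and recombination, and two lineages in the same deme merge at a rate inversely proportional to its size. Since the deme sizes are allele frequencies, they fluctuate and may reach zero, where the rates blow up.

Barton, Etheridge and Sturm (2004), referred to below as BES, made this picture rigorous. Their Theorem 5.1 gives weak convergence of the Moran genealogy for two alleles, positive mutation rates, Lipschitz selection and a stationary population. Their proof runs the population backwards using reversibility, which generally fails with three alleles, and it gives no rate. Their process has since been applied and adapted by Barton and Etheridge (2004), Taylor (2007) and Fan and Wakeley (2023), among others. The last of these papers follows latent mutations and considers varying population size, again with two alleles.

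Genealogies under selection can also be constructed from ancestral selection graphs, lookdown systems or tree-valued processes [Krone and Neuhauser (1997), Donnelly and Kurtz (1999), Depperschmidt, Greven and Pfaffelhuber (2012)]. The error bounds that we know of concern either neutral genealogies [Möhle (2000)] or allele frequencies alone. For the latter see Ethier and Norman (1977), Chen, Xiong, Xu and Zheng (2024) and Braverman and Gan (2025) under neutrality, and Gackou, Guillin and Personne (2019) for two alleles with selection.

Here we remove the structural restrictions and determine the order of the error. Theorem 5.1 shows that, for any number of alleles, the limiting coalescent exists and lies within $C/M$ of the Moran genealogy in total variation, and that this order is optimal. Mutation rates may vanish and the population may be out of equilibrium. Corollary 5.5 allows selection that is merely continuous. Theorem 6.1 gives the rate $1/M$ conditionally on the exact present frequencies, provided that no allele is rare. One would like to drop that proviso, but Theorem 7.1 shows that this is impossible: in the setting of BES, the uniform error in the probabilities of identity is of exact order $(\log M)/M$. Our constants are not explicit, and we do not treat discrete generations.

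The method is to fix a genealogy and compute its probability *forwards* in time, which removes all singular rates. The resulting formula is of many-to-few type [Harris and Roberts (2017); for interacting populations see Bansaye (2021) and André, Foutel-Rodier and Schertzer (2025)]. We treat selection as a perturbation of a degenerate semigroup, in the spirit of Athreya, Barlow, Bass and Perkins (2002) and Epstein and Mazzeo (2013). The passage from a weak error bound to a pointwise one follows the idea of interior estimates in numerical analysis [Nitsche and Schatz (1974)].

Section 2 sets up the model. Sections 3 and 4 derive the forward formula for the Moran model and for the limit. Section 5 compares the two, Section 6 conditions on the present frequencies, and Section 7 treats the probabilities of identity.

**2. The model.** There are $M$ genes, and we put $h=1/M$. The *type* of a gene is its allele at the selected locus, an element of $\{1,\dots,d\}$ with $d\ge2$. Ancestry always refers to the neutral locus. The vector $X^M(t)$ of type frequencies lies in $\Delta_M=\Delta\cap h\mathbb Z^d$, where $\Delta$ is the probability simplex with the $\ell^1$ metric. We write $e_{ab}=e_a-e_b$, $\partial_{ab}$ for the derivative along $e_{ab}$, and $\|f\|$ for the supremum norm. Throughout, $M$ is large and $C$ denotes positive constants independent of $M$.

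DEFINITION 2.1 (The Moran model). Let the current frequencies be $x$. For each ordered pair of distinct genes, of types $a$ and $b$, the second is replaced by a type $c$ offspring of the first at rate $\beta_{abc}(x)$. Each gene of type $b$ also switches to type $c\ne b$, keeping its ancestry, at rate $\gamma_{bc}(x)$.

ASSUMPTION. There are Lipschitz functions $\alpha_{ab}$ on $\Delta$, a constant $r\ge0$ and a Markov generator matrix $m$ such that, uniformly in $x$,

$$\beta_{abc}(x)=\delta_{ac}\bigl(\tfrac12+h\alpha_{ab}(x)\bigr)+hm_{ac}+O(h^2),\qquad \gamma_{bc}(x)=rx_c+O(h).\tag{1}$$

Thus $m$ describes mutation, $r$ recombination and $\sigma_{ab}=\alpha_{ab}-\alpha_{ba}$ selection. Let $\Gamma\ge1$ be a Lipschitz constant for all the $\alpha_{ab}$, and put

$$|f|_*=\Gamma\|f\|+\operatorname{Lip}f.$$

REMARK 2.2. The rescaled model of BES, run at twice their speed, satisfies (1) with $M=2N$ and types $P,Q$. Each ordered pair, possibly a gene with itself, acts at rate $\frac12(1+S_{ab})$, where $S_{PQ}=-S_{QP}=s/(M+s)$ and $S_{aa}=0$. The selected allele is copied from the first gene and mutates with probability $2\mu_ih$. With probability $2rh$ the neutral locus of the second gene is retained, as in the proof of their Lemma 2.4. Hence $\sigma_{PQ}=s$, $m_{PQ}=\mu_1$ and $m_{QP}=\mu_2$.

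Sample $n$ distinct genes uniformly at time $0$. Let $G^M(t)$ be the partition of the sample according to ancestors at time $-t$, with each block marked by the type of its ancestor. For a marked partition $g$, write $k$ for the number of blocks and $n_a$ for the number marked $a$. Samples of known types are obtained by conditioning on $G^M(0)$.

The limiting background is the diffusion $X$ with generator

$$L=\sum_{a<b}x_ax_b\bigl(\tfrac12\partial_{ab}^2+\sigma_{ab}(x)\partial_{ab}\bigr)+\sum_{a\ne c}x_am_{ac}\partial_{ca}.$$

An operator with this second-order part and a Lipschitz drift that does not point out of $\Delta$ generates a Feller semigroup [Ethier and Kurtz (1986), Chapter 8, Theorem 2.8].

DEFINITION 2.3 (The limiting coalescent). Given $X$, let $G(0)$ consist of singletons with independent marks of law $X(0)$. When $X(-t)=x$, each pair of blocks marked $a$ merges at rate $1/x_a$, and each mark $c$ changes to $a\ne c$ at rate $m_{ac}x_a/x_c+rx_a$. The process is sent to a cemetery if its jumps accumulate or if one of its marks has frequency zero.

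We denote these rates by $\lambda_{gg'}(x)$ and put $\Lambda_g=\sum_{g'}\lambda_{gg'}$. We work in either of two regimes.

**(F)** The populations start at a fixed time $-T<0$, and the genealogies are followed on $[0,T]$. The law of $X(-T)$ is arbitrary, and that of $X^M(-T)$ is within $O(h)$ of it in the Wasserstein distance $W_1$.

**(S)** The matrix $m$ is irreducible, the populations are stationary, and the genealogies are stopped when one block remains.

**3. The genealogy read forwards in time.** Write $(y)_k$ for the falling factorial, and set

$$\psi_g(x)=\prod_ax_a^{n_a},\qquad \psi^M_g(x)=\frac{\prod_a(Mx_a)_{n_a}}{(M)_k}=\psi_g(x)+O(h).$$

Put $N_b=Mx_b-n_b$. On $\Delta_M^g=\{x\in\Delta_M:N_b\ge0\text{ for all }b\}$ define

$$\mathcal L^M_gf(x)=\sum_{b\ne c}R_{cb}(x)\bigl(f(x+he_{cb})-f(x)\bigr)+V^M_g(x)f(x),$$

where

$$\begin{aligned}
R_{cb}&=N_b\Bigl[\sum_a(Mx_a-\delta_{ab})\beta_{abc}+n_c\beta_{cbc}+\gamma_{bc}\Bigr],\\
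V^M_g&=\sum_{a,b}n_aN_b\beta_{aba}-\sum_bn_b\Bigl[\sum_{a,c}(Mx_a-\delta_{ab})\beta_{abc}+\sum_{c\ne b}\gamma_{bc}\Bigr].
\end{aligned}$$

Let $S^M_g(t)=\exp(t\mathcal L_g^M)$. If $g$ has no blocks, this is the semigroup of $X^M$.

The process $G^M$ has three kinds of jump $g\to g'$. To each we attach an operator $J^M_{g'g}$ and a function $w_{g'g}$. Here $x\in\Delta_M^{g'}$, $c\neq a$, and primes refer to $g'$.

| Jump | $J^M_{g'g}f(x)$ | $w_{g'g}(x)$ |
|---|---|---|
| Merger $a,a\to a$ | $\frac2{M-k'}\sum_bN'_b\beta_{aba}f(x+he_{ab})$ | $1$ |
| Change $c\to a$ | $\sum_bN'_b\beta_{abc}f(x+he_{cb})+\gamma_{ac}f(x+he_{ca})$ | $m_{ac}+rx_c$ |
| Mixed merger $a,c\to a$ | $\frac1{M-k'}\sum_bN'_b\beta_{abc}f(x+he_{cb})$ | $0$ |

A *path* $\tau$ of duration $t$ is a sequence $g_0,\dots,g_l$ linked by such jumps, together with holding times $t_0,\dots,t_l$ of sum $t$. Let $d\tau$ be counting measure on sequences times $dt_0\cdots dt_{l-1}$. The holding times fill a simplex of volume $t^l/l!$, so

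$$\int C^{l+1}\,d\tau<\infty\qquad\text{for every }C.\tag{2}$$

Define

$$\mathcal K^M(\tau)=S^M_{g_l}(t_l)\,J^M_{g_lg_{l-1}}\cdots J^M_{g_1g_0}\,S^M_{g_0}(t_0).$$

LEMMA 3.1. *Index the sample by the blocks of $g_0$. Suppose that $X^M(-t)=x$, and specify distinct genes at that time, of the appropriate types, for the $k_l$ blocks of $g_l$. Then*

$$\mathbb E\bigl[f(X^M(0));\,G^M|_{[0,t]}\in d\tau,\ \text{the ancestors are those specified}\bigr]=\frac{\mathcal K^M(\tau)f(x)}{(M)_{k_l}}\,d\tau.\tag{3}$$

*Consequently,*

$$\mathbb E\bigl[f(X^M(0));\,G^M|_{[0,t]}\in d\tau\bigr]=\mathbb E\bigl[(\psi^M_{g_l}\mathcal K^M(\tau)f)(X^M(-t))\bigr]\,d\tau.\tag{4}$$

PROOF. Tag the specified genes with their blocks, and move the tags forwards in all the ways allowed by the following rules. If a tagged gene is replaced, the whole configuration of tags is discarded. If a tagged gene replaces an untagged one, its tag may stay, move to the offspring, or split into two nonempty parts, one on each gene. A tag is always marked with the type of its gene.

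Each ordered sample has exactly one ancestry. So the histories of tags passing through $g_l,\dots,g_0$ correspond bijectively to the samples whose genealogy passes through $g_0,\dots,g_l$ and ends at the specified genes.

We compute the expected number of histories, weighted by $f$. At a birth with types $(a,b,c)$, the number of continuations that leave $g$ unchanged is $0$ if the replaced gene is tagged, $2$ if only the parent is tagged and $c=a$, and $1$ otherwise. At a switch it is $0$ if the gene is tagged and $1$ if not. Summing

$$\text{rate}\times\bigl(\text{number of continuations}\times f(\text{new state})-f(x)\bigr)$$

over all events gives $\mathcal L^M_gf(x)$.

In the same way, continuations from $g'$ to $g$ give $J^M_{g'g}$, multiplied by $M-k'$ for either kind of merger. The factor $2$ in the table counts the ways of allotting the two parts of a tag. The factors $M-k'$ have product $(M)_{k_0}/(M)_{k_l}$. Division by the number $(M)_{k_0}$ of samples gives (3), and summation over the specified genes gives (4). □

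Write $D_{ab}f=M(f(\cdot+he_{ab})-f)$ and $D^2_{ab}f=M^2(f(\cdot+he_{ab})-2f+f(\cdot-he_{ab}))$. Put

$$\begin{aligned}
\kappa_{cb}&=\tfrac12(n_cx_b-n_bx_c)+x_b\Bigl[x_c(\alpha_{cb}+r)+\sum_ax_am_{ac}\Bigr],\\
V_g&=-\binom k2+\sum_an_a\Bigl[\sum_b\sigma_{ab}x_b+m_{aa}-r(1-x_a)\Bigr].
\end{aligned}$$

LEMMA 3.2. *Uniformly on $\Delta^g_M$,*

$$\mathcal L^M_g=\tfrac12\sum_{a<b}x_ax_bD^2_{ab}+\sum_{b\ne c}\bigl(\kappa_{cb}+O(h)\bigr)D_{cb}+V_g+O(h).\tag{5}$$

*When $x_b=0$, we have $\kappa_{cb}=0$ and the term in $D_{cb}$ is absent. Moreover $J^M_{g'g}f(x)=\sum_z(j_z(x)+O(h))f(x+hz)$, where $z$ ranges over a fixed finite set and the $j_z$ are polynomials with sum $w_{g'g}$.*

PROOF. By (1), the bracket in $R_{cb}$ equals

$$\tfrac12(Mx_c+n_c)+x_c(\alpha_{cb}+r)+\sum_ax_am_{ac}+O(h).$$

Hence $R_{cb}=\frac12M^2x_bx_c+M\kappa_{cb}+O(1)$. Up to $O(h)$, the two sums in $V_g^M$ are

$$\tfrac12k(M-k)+\sum_an_a\Bigl[\sum_b\alpha_{ab}x_b+m_{aa}\Bigr]\quad\text{and}\quad\tfrac12k(M-1)+\sum_bn_b\Bigl[\sum_a\alpha_{ab}x_a+r(1-x_b)\Bigr],$$

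whose difference is $V_g$. The last assertion is read from the table. □

**4. The diffusion approximation.** The formal limit of (5) is

$$\mathcal L_g=\tfrac12\sum_{a<b}x_ax_b\partial^2_{ab}+\sum_{b\ne c}\kappa_{cb}\partial_{cb}+V_g=L+\sum_{a\ne c}x_an_c\partial_{ca}+V_g.$$

Let $S_g(t)$ be its Feynman–Kac semigroup, let $J_{g'g}$ be multiplication by $w_{g'g}$, and form $\mathcal K(\tau)$ from these as before. We split

$$\mathcal L_g=L^0+B,\qquad B=\sum_{a<b}\sigma_{ab}x_ax_b\partial_{ab}+V_g.$$

Then $L^0$ generates a neutral Wright–Fisher diffusion with mutation rates $m_{ac}+n_c$. Call its semigroup $P_t$, and put $\ell(t,y)=\sqrt{t(t+y)}$.

LEMMA 4.1. *For continuous $f$ and $0<t\le2$, the function $P_tf$ is smooth on $\Delta$. If $\rho=\min(x_a,x_b)$ and $0\le i\le3$, then*

$$|\partial_{ab}^iP_tf(x)|\le C\ell(t,\rho)^{-i}\|f\|,\qquad|\partial^i_{ab}\partial_{a'b'}P_tf(x)|\le C\ell(t,\rho)^{-i}\operatorname{Lip}f.$$

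PROOF. We use the coalescent representation of the neutral diffusion [Donnelly and Kurtz (1996)]. Run Kingman's coalescent on $\mathbb N$ for time $t$. The number $A_t$ of its blocks satisfies $\mathbb EA_t^i\le C_it^{-i}$ for all $i$. Give the ancestors independent types of law $x$ and run the mutation chain down the branches. The limiting type frequencies among the leaves have the law of the diffusion at time $t$.

Condition on $A_t=j$ and order the ancestors at random. The conditional expectation of $f$ is a polynomial

$$U(x)=\sum_{a_1,\dots,a_j}H(a_1,\dots,a_j)\,x_{a_1}\cdots x_{a_j},$$

with $H$ symmetric and $|H|\le\|f\|$. Changing the type of one ancestor affects only its descendants, whose mean frequency is $1/j$. It therefore changes $H$ by at most $2j^{-1}\operatorname{Lip}f$. So $\partial_{a'b'}U$ has the same form, with degree $j-1$ and coefficients bounded by $2\operatorname{Lip}f$.

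For $y>0$ and complex $z$ we have $|y+z|\le y+\operatorname{Re}z+|z|^2/(2y)$. It follows that

$$|U(x+ze_{ab})|\le\|H\|\bigl(1+\min(2|z|,|z|^2/\rho)\bigr)^j.$$

Cauchy's estimate on the circle $|z|=\max(1/j,\sqrt{\rho/j})$ gives

$$|\partial^i_{ab}U(x)|\le e^2\,i!\,\|H\|\min\bigl(j,\sqrt{j/\rho}\bigr)^i.$$

Apply this to $U$ and to $\partial_{a'b'}U$, and average over $j$. Smoothness follows because every derivative of $U$ of order $i$ is bounded by $(2j)^i\|f\|$. □

LEMMA 4.2. *For Lipschitz $f$ and $0<t\le1$,*

$$S_g(t)f=P_tf+\int_0^tP_{t-s}\phi_s\,ds,\qquad|\phi_s|_*\le Cs^{-1/2}|f|_*.\tag{6}$$

*In particular $|S_g(t)f|_*\le C|f|_*$. These constants do not depend on $\Gamma$. For continuous $f$ we also have, with a constant depending on $\Gamma$,*

$$|S_g(t)f|_*\le Ct^{-1}\|f\|.\tag{7}$$

PROOF. Since $x_ax_b/\ell(t,\rho)\le t^{-1/2}$, Lemma 4.1 and the product rule give

$$\|BP_tf\|\le Ct^{-1/2}\|f\|,\qquad|BP_tf|_*\le Ct^{-1/2}|f|_*.$$

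The $j$-fold convolution of $t^{-1/2}$ is $t^{j/2-1}$ times a constant that decays faster than geometrically in $j$. So the series

$$\phi_t=\sum_{j\ge1}\int_{t_1+\dots+t_j=t}BP_{t_1}\cdots BP_{t_j}f$$

converges and satisfies the bound in (6). If $u_t=P_tf+\int_0^tP_{t-s}\phi_s\,ds$, then $Bu_t=\phi_t$.

The function $u^\varepsilon_t=P_\varepsilon u_t$ is smooth in $x$, and

$$\partial_tu_t^\varepsilon=\mathcal L_gu_t^\varepsilon+r^\varepsilon_t,\qquad\int_0^1\|r^\varepsilon_t\|\,dt\to0\quad\text{as }\varepsilon\to0.\tag{8}$$

Indeed,

$$r_t^\varepsilon=(P_\varepsilon-I)\phi_t-BP_t(P_\varepsilon-I)f-\int_0^tBP_{t-s}(P_\varepsilon-I)\phi_s\,ds,$$

and dominated convergence applies. Itô's formula and (8) identify $u_t$ with $S_g(t)f$.

For (7), note that in the term $P_{t_0}BP_{t_1}\cdots BP_{t_j}f$ of the series for $u_t$, some $t_i$ is at least $t/(j+1)$. Use half of this interval to pass from $\|\cdot\|$ to $|\cdot|_*$ by Lemma 4.1. This costs a factor $C(j+1)/t$, and the series still converges. □

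PROPOSITION 4.3. *For the coalescent of Definition 2.3,*

$$\mathbb E\bigl[f(X(0));\,G|_{[0,t]}\in d\tau\bigr]=\mathbb E\bigl[(\psi_{g_l}\mathcal K(\tau)f)(X(-t))\bigr]\,d\tau.\tag{9}$$

PROOF. On $\{\psi_g>0\}$, differentiation gives

$$\frac{L\psi_g}{\psi_g}=\sum_a\frac1{x_a}\binom{n_a}2-\binom k2+\sum_cn_c\Bigl[\sum_b\sigma_{cb}x_b+\sum_a\frac{x_am_{ac}}{x_c}\Bigr]=\Lambda_g+V_g.$$

The product rule then yields

$$L(\psi_gu)=\psi_g(\mathcal L_gu+\Lambda_gu).\tag{10}$$

Apply Itô's formula to $e^{-\int_0^s\Lambda_g(X)}(\psi_gu^\varepsilon_{t-s})(X(s))$, stopped when $\psi_g(X)\le\delta$. Let $\varepsilon\to0$ using (8). The paths that are stopped contribute $O(\delta)$, so letting $\delta\to0$ gives

$$\psi_g(x)S_g(t)f(x)=\mathbb E_x\Bigl[e^{-\int_0^t\Lambda_g(X(s))\,ds}(\psi_gf)(X(t));\ \psi_g(X)>0\text{ on }[0,t]\Bigr].\tag{11}$$

The Markov property extends this from $t\le1$ to all $t$.

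Next, $\psi_{g'}w_{g'g}=\lambda_{gg'}\psi_g$ wherever $\psi_g>0$. Where $\psi_g=0$ the left side also vanishes, unless $x_c=0<\sum_{a\ne c}x_am_{ac}$ for some $c$. The diffusion spends no time in this exceptional set. To see this, take Yamada–Watanabe functions $\chi_i$ with $\chi_i(0)=0$, $\chi_i'(0)=1$, $0\le\chi_i'\le1$, $\chi_i'=0$ on $[1/i,1]$ and $|y\chi_i''(y)|\le1/i$. Then $\chi_i\to0$ uniformly, while

$$L[\chi_i(x_c)]\to\mathbf 1_{\{x_c=0\}}\sum_{a\ne c}x_am_{ac}$$

boundedly. Dynkin's formula proves the claim.

Now apply (11) and the identity for $\psi_{g'}w_{g'g}$ alternately to the right side of (9). For almost all holding times, we obtain the expectation of $(\psi_{g_0}f)(X(0))$ times the product of the jump rates and holding probabilities of Definition 2.3. This is the left side. □

In both (4) and (9), further factors $f_i(X(-s_i))$ may be included by inserting multiplication by $f_i$ at the corresponding times.

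**5. Convergence.** We can now prove the main result. Existence of the limit will be a by-product of the error bound.

THEOREM 5.1. *In both regimes $G$ almost surely avoids the cemetery, and in (S) it reaches a single block. For all measurable $F$ with $|F|\le1$ and all Lipschitz $f$,*

$$\bigl|\mathbb E[F(G^M)f(X^M(0))]-\mathbb E[F(G)f(X(0))]\bigr|\le\frac{C|f|_*}M.\tag{12}$$

*In particular $d_{\rm TV}(G^M,G)\le C/M$.*

*If $n\ge2$, then $d_{\rm TV}(G^M,G)\ge1/(CM)$ in (S). The same lower bound holds in (F) whenever $m_{ac}\,\mathbb EX_a(-T)>0$ for some $a\ne c$.*

The principal estimate is the following. It requires only one derivative of the test function and holds up to the boundary.

LEMMA 5.2. *For $t\le1$ and $x\in\Delta^g_M$, with $C$ independent of $\Gamma$,*

$$|S^M_g(t)f(x)-S_g(t)f(x)|\le Ch|f|_*.$$

PROOF. Put $I_c(x)=n_c+\sum_{a\ne c}x_am_{ac}$ and

$$\mathcal E(v,x)=\frac h{\sqrt v}+\sum_cx_c\min\Bigl(\frac1{\ell(v,x_c)},\frac{h^2}{\ell(v,x_c)^3}\Bigr)+\sum_c\frac{hI_c(x)}{\ell(v,x_c+h)}.$$

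*Step 1.* We show that $u=P_vf$ satisfies

$$|(\mathcal L_g^M-\mathcal L_g)u(x)|\le C|f|_*\,\mathcal E(v,x).\tag{13}$$

Assume $|f|_*=1$. The $O(h)$ terms in (5) contribute $O(h)$.

A second-order term is present only if $\rho=\min(x_a,x_b)\ge h$. We have

$$D^2_{ab}u=\int_{-1}^1(1-|y|)\,\partial^2_{ab}u(x+yhe_{ab})\,dy=\partial^2_{ab}u+\frac{h^2}6\int_{-1}^1(1-|y|)^3\,\partial^4_{ab}u(x+yhe_{ab})\,dy.$$

At $x+yhe_{ab}$, the coordinates $a$ and $b$ are both at least $(1-|y|)\rho$. Lemma 4.1 therefore bounds $|D^2_{ab}u-\partial^2_{ab}u|$ by $C\min(\ell(v,\rho)^{-1},h^2\ell(v,\rho)^{-3})$. As $x_ax_b\le\rho$, this gives the first sum in $\mathcal E$.

For a first-order term we have $x_b\ge h$. For $0\le y\le 1$, we have $x_c+yh\ge y(x_c+h)$ and $x_b-yh\ge(1-y)(x_b+h)/2$. Taylor's formula and Lemma 4.1 give

$$|D_{cb}u-\partial_{cb}u|\le Ch\bigl(\ell(v,x_c+h)^{-1}+\ell(v,x_b+h)^{-1}\bigr).$$

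By inspection, $|\kappa_{cb}|\le C\min(x_c+I_c,\,x_b+I_b)$. Since $x_c/\ell(v,x_c+h)\le v^{-1/2}$, (13) follows.

*Step 2.* Let $Y$ be the chain with jump rates $R_{cb}$, and let $\mathcal G$ be its generator. We show that, from any initial state,

$$\mathbb E\int_0^t\mathcal E(v,Y(t-v))\,dv\le Ch,\qquad t\le1.\tag{14}$$

The first term of $\mathcal E$ is harmless. Fix $c$ and write $y=x_c$. This coordinate makes jumps $\pm h$, with drift $I_c+O(y+h)$ and variance rate $O(y+h)$. So for a smooth function $W(v,y)$,

$$\mathcal GW=\bigl(I_c+O(y+h)\bigr)W_y+O\Bigl((y+h)\sup_{|y'-y|\le h}|W_{yy}(v,y')|\Bigr).$$

If $0\le W\le2$, Dynkin's formula gives, for $t'\le t$,

$$\mathbb E\int_0^{t'}(\partial_v-\mathcal G)W(v,Y(t-v))\,dv\le2.\tag{15}$$

First take $W=\sqrt{v/z}$, where $z=Av+y+2h$ and $A\ge1$ is a constant. Then

$$W_v=\frac{W(y+2h)}{2vz},\qquad W_y=-\frac W{2z},\qquad W_{yy}=O(W/z^2).$$

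Using $z\ge Av$ and choosing $A$ large, we get

$$(\partial_v-\mathcal G)W\ge\frac W{2z}\Bigl[\frac{y+2h}{2v}+I_c\Bigr]-C\ge\frac{I_c}{C\,\ell(v,y+h)}-C.$$

The second inequality holds because $I_c$ is bounded, so that the bracket is at least $I_cz/(Cv)$. By (15), the last sum in $\mathcal E$ contributes $O(h)$.

For the remaining sum, take $W=\arctan\sqrt\xi$ with $\xi=v(y+2h)/h^2$, and put $H=\sqrt\xi/(1+\xi)$. Then

$$W_v=\frac H{2v},\qquad W_y=\frac H{2(y+2h)},\qquad W_{yy}=O\Bigl(\frac H{(y+2h)^2}\Bigr).$$

Thus $|\mathcal GW|\le CH/h$. For a small constant $\delta>0$, it follows that $(\partial_v-\mathcal G)W\ge H/(4v)$ when $v\le\delta h$.

The term to be estimated vanishes at $y=0$. For $y\ge h$ it is at most

$$\min\bigl(y^{1/2}v^{-1/2},\,h^2y^{-1/2}v^{-3/2}\bigr)\le ChH/v.$$

So (15) bounds the contribution of $v\le\delta h$ by $Ch$. For $v\ge\delta h$ the term is at most $h^2v^{-2}$, whose integral is also $O(h)$. This proves (14).

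*Step 3.* Since $V_g^M$ is bounded, $|S_g^M(s)\varphi(x)|\le C\,\mathbb E_x|\varphi(Y(s))|$ for $s\le1$. By (8),

$$S^M_g(t)u_0^\varepsilon-u_t^\varepsilon=\int_0^tS^M_g(t-s)\bigl[(\mathcal L_g^M-\mathcal L_g)u_s^\varepsilon-r^\varepsilon_s\bigr]\,ds.$$

Insert (6) and apply (13), noting that $\mathcal E$ decreases in $v$. Letting $\varepsilon\to0$ bounds the error by

$$C|f|_*\,\mathbb E_x\Bigl[\int_0^t\mathcal E(v,Y(t-v))\,dv+\int_0^t\frac{ds}{\sqrt s}\int_0^{t-s}\mathcal E(v,Y(t-s-v))\,dv\Bigr].$$

By (14), this is at most $Ch|f|_*$. □

Replace the factors of $\mathcal K^M(\tau)$ one at a time, using Lemmas 3.2, 4.2 and 5.2. For paths of bounded duration this gives

$$\begin{gathered}
\|\mathcal K^M(\tau)f\|\le C^{l+1}\|f\|,\qquad|\mathcal K(\tau)f|_*\le C^{l+1}|f|_*,\\
\|(\mathcal K^M(\tau)-\mathcal K(\tau))f\|\le C^{l+1}h|f|_*,
\end{gathered}\tag{16}$$

where the discrete norms are taken on $\Delta_M^{g_l}$. If $\tau$ has duration $1$, one of its holding times is at least $1/(l+1)$. Hence (7) also gives

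$$|\mathcal K(\tau)f|_*\le C^{l+1}\|f\|.\tag{17}$$

To reach the common ancestor we need two estimates for long times.

LEMMA 5.3. (i) *If $g'$ has at least two blocks, then*

$$\int\mathcal K^M(\tau)1\,d\tau\le Ce^{-t/C},\qquad\int\mathcal K(\tau)1\,d\tau\le Ce^{-t/C}$$

*uniformly in $x$, where the integrals are over paths of duration $t$ from $g$ to $g'$.*

(ii) *If $m$ is irreducible, then $X$ has a unique stationary law $\pi$, and $\pi$ charges the interior of $\Delta$. Any stationary law $\pi^M$ of $X^M$ satisfies $W_1(\pi^M,\pi)\le Ch$.*

PROOF. (i) We use the potential ancestors of Krone and Neuhauser (1997). Generate the births for each ordered pair of genes from sure arrows at rate $\frac12-Ch$ and optional arrows at rate $2Ch$. An optional arrow is accepted with a probability depending on the state. Trace back from the sample, following sure arrows and keeping both ends of optional ones.

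The resulting set $\mathcal A_s$ contains the true ancestors, and its law is invariant under permutations of the genes. Its size is dominated by a birth and death chain with birth rate $Cj$ and death rate $j(j-1)/4$. This chain has moments bounded uniformly in time, and its hitting time of $1$ has an exponential tail. The probability that $k'\ge2$ specified genes are all ancestors is therefore at most

$$\frac{\mathbb E\bigl[|\mathcal A_t|^{k'};\ |\mathcal A_s|\ge2\text{ for all }s\le t\bigr]}{(M)_{k'}}\le\frac{Ce^{-t/C}}{(M)_{k'}}.$$

The first bound follows from (3). The second follows on letting $M\to\infty$ in (16).

(ii) First suppose that $\sigma=0$, and represent $X(1)$ as in Lemma 4.1. With probability bounded below uniformly in $x$, all leaves have one ancestor at time $1/2$ and that ancestor has type $1$. The conditional law $\varpi$ of $X(1)$ does not depend on $x$. It charges the interior, since by irreducibility $d$ given leaves can have $d$ different types.

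For general $\sigma$ we may write

$$dX=\sum_{a<b}\sqrt{X_aX_b}\,e_{ab}\bigl(dW_{ab}+\sigma_{ab}(X)\sqrt{X_aX_b}\,dt\bigr)+Xm\,dt,\tag{18}$$

with independent Brownian motions $W_{ab}$. Girsanov's theorem and the Cauchy–Schwarz inequality give $\mathbb P_x[X(1)\in E]\ge\varpi(E)^2/C$. Either $E$ or its complement has $\varpi$-measure at least $1/2$, so the time-one kernel is a strict contraction in total variation. Thus $\pi$ is unique and charges the interior.

Write $S$ and $S^M$ for the semigroups of $X$ and $X^M$. The contraction and (7) give $|S(j)(f-\pi f)|_*\le Ce^{-j/C}|f|_*$. Now apply Lemma 5.2 to each term of

$$\pi^Mf-\pi f=\sum_{j\ge0}\pi^M\bigl(S^M(1)-S(1)\bigr)S(j)(f-\pi f).\qquad\square$$

PROOF OF THEOREM 5.1. For the moment let $F$ vanish on paths that enter the cemetery. In (F), subtract (9) from (4). By (16), the estimate $\psi_g^M=\psi_g+O(h)$ and the hypothesis on the initial laws, the densities differ by at most $C^{l+1}h|f|_*$. Then (2) gives (12), with a constant that is independent of $\Gamma$ and serves for all shorter horizons.

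Take $f=1$ and $F=1$ off the cemetery, and let $M\to\infty$. This shows that the cemetery has probability zero. By Lemma 5.3(ii), these conclusions apply to stationary populations on any finite horizon.

In (S) we may assume $n\ge2$. By Lemma 5.3(i), both genealogies reach a single block. Let $F_j$ be $F$ restricted to the event that this happens in $(j-1,j]$. It suffices to prove (12) for $F_j$ with constant $Cje^{-j/C}$.

Cut the path into pieces $\tau_1,\dots,\tau_j$ of duration $1$, and abbreviate $\mathcal K_i=\mathcal K(\tau_i)$. The error is the integral against $F_j\,d\tau$ of

$$\sum_{i=1}^j\pi^M\bigl[\psi^M\mathcal K^M_j\cdots\mathcal K^M_{i+1}(\mathcal K^M_i-\mathcal K_i)\mathcal K_{i-1}\cdots\mathcal K_1f\bigr]+\Bigl(\pi^M[\psi^M\mathcal K_j\cdots\mathcal K_1f]-\pi[\psi\mathcal K_j\cdots\mathcal K_1f]\Bigr).$$

Regard the last difference as the term $i=j+1$. In the $i$th term, fix $\tau_i,\dots,\tau_j$ and set

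$$U=\int F_j\,\mathcal K_{i-1}\cdots\mathcal K_1f\,d\tau_1\cdots d\tau_{i-1}.$$

Where $F_j\neq0$ there are at least two blocks up to time $j-1$. Apply Lemma 5.3(i) to $\tau_1,\dots,\tau_{i-2}$, and then (17) and (2) to $\tau_{i-1}$. This gives $|U|_*\le Ce^{-i/C}|f|_*$, which is also true for $i=1$.

The difference in the $i$th term now contributes a factor $Ch$, by (16) if $i\le j$ and by Lemma 5.3(ii) if $i=j+1$. The remaining operators are positive. By Lemma 5.3(i) for $\tau_{i+1},\dots,\tau_{j-1}$ and (16) for $\tau_j$, they contribute at most $Ce^{-(j-i)/C}$. Summing over $i$ proves (12).

For the lower bound, consider paths of duration $T$ in (F), or $1$ in (S), that consist of one mixed merger $a,c\to a$ and $n-2$ ordinary mergers. We have $S_g^M(t)1\ge e^{-Ct}$. Also $J^M1\ge hm_{ac}/2$ for the mixed merger and $J^M1\ge1/2$ for the others. By (4) these paths have probability at least $h/C$ for $G^M$, whereas they are impossible for $G$. In (S), suitable $a$ and $c$ exist by irreducibility and Lemma 5.3(ii). □

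REMARK 5.4. On a finite horizon the same proof allows a product $\prod_if_i(X(-s_i))$ of Lipschitz functions in (12). The processes $X^M$ are tight with continuous limits, because they have bounded drift and variance rates and vanishing jumps. Hence $(X^M(-\cdot),G^M)$ converges weakly to $(X(-\cdot),G)$. For two stationary alleles, weight by $\mathbf 1_{\{G^M(0)=g\}}(\chi/\psi_g^M)(X^M(0))$, and let the interior cutoff $\chi$ increase to $1$. This recovers Theorem 5.1 of BES.

COROLLARY 5.5. *In (F), suppose that the $\alpha_{ab}$ are merely continuous, with modulus of continuity $\omega$. Then $G$ avoids the cemetery and*

$$d_{\rm TV}(G^M,G)\le C\bigl(M^{-1}+\omega(2/M)\bigr).$$

PROOF. By Girsanov's theorem, (18) defines a unique law, which is equivalent to the neutral one. So the cemetery is avoided.

On $\Delta_M$ each $\alpha_{ab}$ has Lipschitz constant at most $\omega(2h)/(2h)$. Extend it from $\Delta_M$ to a function $\tilde\alpha_{ab}$ on $\Delta$ with the same bound and Lipschitz constant. Then $\|\alpha-\tilde\alpha\|\le C\omega(2h)$, and the Moran model is unchanged.

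Apply (12) to $\tilde\alpha$, with $f=1$ and $\Gamma=1+\omega(2h)/(2h)$. By (18) and Pinsker's inequality, the laws of the backgrounds for $\alpha$ and $\tilde\alpha$ differ by at most $C\omega(2h)$ in total variation. The law of $G$ given the background does not involve $\alpha$, so the result follows. □

**6. Conditioning on the present frequencies.** The event $X^M(0)=x$ typically has probability of order $h^{d-1}$, so conditioning on it requires a further argument. Densities on $\Delta$ are taken with respect to $dx_1\cdots dx_{d-1}$.

We use two facts of interior parabolic regularity. They apply because $\mathcal L_g$ has a smooth second-order part, elliptic in the interior of $\Delta$, and Lipschitz lower-order coefficients.

(a) After the starting time, $X(t)$ has a density in the interior that is jointly continuous in $(t,x)$ [Bogachev, Krylov and Röckner (2001)]. We write $\varrho$ for the density of $X(0)$.

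(b) If $u$ and $\varphi$ are bounded and $\partial_tu=\mathcal L_g^*u+\varphi$ weakly on an interior cylinder, then $u\in W_q^{2,1}$ on smaller cylinders with the same top, for every $q<\infty$. There the $C^{1,1/2}$ norm of $u(t,\cdot)$ is at most $C(\|u\|+\|\varphi\|)$ [Ladyženskaja, Solonnikov and Ural'ceva (1968), Chapters III and IV].

THEOREM 6.1. *In either regime, for each $\delta>0$ there is a constant $C_\delta$ with the following property. For every assignment $g$ of types to the sample, and every $x\in\Delta_M$ with $\min_ax_a\ge\delta$ and $\varrho(x)>0$,*

$$d_{\rm TV}\Bigl(\mathbb P[G^M\in\cdot\mid X^M(0)=x,\,G^M(0)=g],\ \mathbb P[G\in\cdot\mid X(0)=x,\,G(0)=g]\Bigr)\le\frac{C_\delta}{M\varrho(x)}.$$

*The second law is the version that is continuous in $x$. In (S), $\varrho$ is strictly positive in the interior.*

PROOF. We may assume that $\delta$ is small, with $2\delta<T$ in (F). Constants may depend on $\delta$.

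*Step 1: the forward equation.* Take a sample of size at most $n$ at a time $t\le0$, an initial state $g$, and a function $F$ of its genealogy with $|F|\le1$. Call

$$\mathbb E[F(G^M);\,G^M(0)=g,\,X^M(t)\in dx],\qquad\mathbb E[F(G);\,G(0)=g,\,X(t)\in dx]$$

a *sampling pair* at time $t$. Let $h^{d-1}u^M(x)$ be the mass of the first measure at $x$, and let $u(x)$ be the interior density of the second. Theorem 5.1 applies uniformly to all such pairs. By (a), the functions $u$ are uniformly bounded on compact sets.

Fix a pair. For $s\le t$ and any $g'$, form the pair at time $s$ with initial state $g'$ in which $F$ is applied to the genealogy preceded by a stay of length $t-s$ in $g$. Denote its densities by $u^{M,g'}_s$ and $u^{g'}_s$. Decomposing (4) and (9) at the first jump gives

$$\partial_su^g_s=\mathcal L_g^*u_s^g+\sum_{g'}J_{g'g}^*u_s^{g'},\tag{19}$$

and the same equation with superscripts $M$.

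By (b), all the densities $u$ are uniformly bounded in $C^{1,1/2}$ on compact sets. In particular, at $t=0$ the ratio $u(x)/(\psi_g\varrho)(x)$ is the limit, uniformly in $F$, of conditional expectations over small balls about $x$. It therefore defines the continuous version in the statement.

*Step 2: the equation for the error.* Let

$$A_{ab}f(x)=\int_{-1}^1(1-|y|)f(x+yhe_{ab})\,dy,\qquad\bar u=\Bigl(\prod_{a<b}A_{ab}\Bigr)u,\qquad\xi=u^M-\bar u.$$

We have $A_{ab}\partial^2_{ab}=D^2_{ab}$, and $A_{ab}\partial_{ab}$ is $D_{ab}$ composed with an average over a segment of length $O(h)$. Such an average changes a Lipschitz function by $O(h)$. The symmetric averages $A_{ab}$ change a $C^{1,1/2}$ function by $O(h^{3/2})$. Averaging (19) and comparing with Lemma 3.2, we obtain on the lattice

$$\partial_s\xi^g_s=\mathcal L_g^{M*}\xi^g_s+\sum_{g'}J^{M*}_{g'g}\xi^{g'}_s+\sum_{a<b}D^2_{ab}\bigl[O(h^{3/2})\bigr]+\sum_{a\ne b}D_{ab}\bigl[O(h)\bigr]+O(h).\tag{20}$$

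*Step 3: an interior estimate.* For $\delta/2\le\eta\le\delta$, let $\Xi(\eta)$ be the supremum of $|\xi(x)|$ over all sampling pairs at times in $[\eta-2\delta,0]$ and all $x\in\Delta_M$ with $\min_ax_a\ge\eta$. We claim that, for $0<\varepsilon\le\delta-\eta$,

$$\Xi(\eta+\varepsilon)\le2^{-d-1}\Xi(\eta)+C\varepsilon^{-d}h.\tag{21}$$

Since $\Xi\le Ch^{1-d}$, this is trivial for $\varepsilon=O(h)$. So assume that $\varepsilon/h$ is large, and take a pair at time $t$ and a point $x$ counted in $\Xi(\eta+\varepsilon)$.

Let $\mathsf p_v(y)$ be the transition probabilities from $x$ of the random walk with the frozen generator $\frac12\sum_{a<b}x_ax_bD^2_{ab}$ on the whole lattice. For any product $D^i$ of $i$ differences and for $j\in\{0,1\}$,

$$\sum_y|y-x|^j\,|D^i\mathsf p_v(y)|\le C(v+h^2)^{(j-i)/2}.\tag{22}$$

Indeed, the displacement is $h\sum_{a\ne b}Z_{ab}e_{ab}$, where the $Z_{ab}$ are independent Poisson variables. Their means are of order $v/h^2$ and cancel in the sum. Each difference can be placed on one Poisson law. For the Poisson weights $\Pi_z$ of mean $z$, backward differences satisfy $\sum(\nabla^i\Pi_z)^2/\Pi_z=i!\,z^{-i}$. So (22) follows from the Cauchy–Schwarz inequality when $v\ge h^2$, and it is immediate otherwise.

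Choose a smooth cutoff $\chi$ with $\chi(x)=1$, supported within $\varepsilon/2$ of $x$, whose derivatives of order $i$ are $O(\varepsilon^{-i})$. Test (20) against $\varphi_s=\chi\,\mathsf p_{t-s}$ over $[t_0,t]$, where $t_0=t-\vartheta\varepsilon^2$ and $\vartheta<1$ is a constant to be chosen. The value at the upper endpoint is $\xi^g_t(x)$. There are three other contributions.

First, the discrete product rule and (22) give

$$\sum_y|(\partial_s+\mathcal L^M_g)\varphi_s(y)|\le C\bigl(\varepsilon^{-2}+\varepsilon^{-1}(t-s)^{-1/2}\bigr).$$

Here we used that the second-order coefficients differ from their frozen values by $O(|y-x|)$. Thus the terms of (20) containing $\xi^g$ or $\xi^{g'}$ contribute at most $C\sqrt\vartheta\,\Xi(\eta)$. Fix $\vartheta$ so that $C\sqrt\vartheta\le2^{-d-1}$.

Second, by summation by parts and (22), the remainders in (20) contribute at most $C(h^{3/2}\log M+h)\le Ch$.

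Third, there is the lower endpoint $\sum_y\varphi_{t_0}\xi^g_{t_0}$. Every summable lattice function satisfies

$$\sup|f|\le h^{d-1}\sum|D_{1d}\cdots D_{d-1,d}f|.$$

By (22), $h^{1-d}\varphi_{t_0}$ therefore extends to a function on $\Delta$, supported near $x$, whose norm $|\cdot|_*$ is at most $C\varepsilon^{-d}$. Apply (12) to this function. Replacing its integral against $u^g_{t_0}$ by the lattice sum against $\bar u^g_{t_0}$ costs at most $C\varepsilon^{-d}h$. So the endpoint contributes at most $C\varepsilon^{-d}h$, which proves (21).

*Step 4: conclusion.* Iterate (21) with $\varepsilon_j=2^{-j-2}\delta$, $j\ge0$. As $\Xi(\delta/2)<\infty$, we obtain

$$\Xi(\delta)\le Ch\sum_{j\ge0}2^{-(d+1)j}\varepsilon_j^{-d}\le Ch.$$

Hence $|u^M(x)-u(x)|\le Ch$, uniformly in $F$. For $F=1$ we have $u(x)=\psi_g(x)\varrho(x)\ge\delta^n\varrho(x)$. Taking ratios gives the stated bound.

In (S), $\varrho$ solves $L^*\varrho=0$, and it is not identically zero by Lemma 5.3(ii). The strong maximum principle shows that it is positive. □

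**7. The probabilities of identity.** We return to the setting of BES: regime (S) with two alleles, $\mu_1,\mu_2>0$ and a sample of size two. Let $p=1-q$ be the frequency of $P$, and let $T_c$ be the coalescence time. For $g\in\{PP,PQ,QQ\}$ and a neutral mutation rate $\nu>0$, the probability of identity in state is, in our time units,

$$f_g(p)=\mathbb E[e^{-4\nu T_c}\mid X(0)=(p,q),\ G(0)=g].$$

These are the functions of their Theorem 6.1. We extend them to the endpoints by continuity, which is justified by Lemma 7.2 below. Define $f_g^M$ on $\Delta_M^g$ in the same way, and put $f_g=f_g^M=1$ if $g$ has one block.

Theorem 6.1 gives $f_g^M-f_g=O(1/M)$ on compact subsets of $(0,1)$. The next result shows that this estimate, and so also the bound $C/M$ on the conditional laws, fails at the boundary for every choice of parameters.

THEOREM 7.1. *For all large $M$,*

$$\frac{\log M}{CM}\le\max_g\max_{\Delta_M^g}|f^M_g-f_g|\le\frac{C\log M}M.$$

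We first need the behaviour of $f_g$ near $p=0$; that near $p=1$ is symmetric. Put $\theta=2\mu_2$ and $\iota=1+n_P/p+n_Q/q$, with the convention $0/0=0$. Put also

$$H_g=4\nu f_g-\sum_{g'}\lambda_{gg'}(f_{g'}-f_g).$$

LEMMA 7.2. *We have $Lf_g=H_g$ on $(0,1)$. Almost everywhere on $(0,3/4]$,*

$$|f_g'|+|H_g|\le C\log(1/p),\qquad|f_g''|+p|f_g'''|\le C\iota\log(1/p).\tag{23}$$

*Moreover,*

$$f_{PQ}(p)=f_{QQ}(0)-\kappa_*\,p\log(1/p)+O(p),\qquad\kappa_*=\frac{2(1-f_{QQ}(0))}{1+\theta}>0.\tag{24}$$

PROOF. The stationary density is $\varrho(p)=p^{\theta-1}\omega(p)$, where $\omega$ is a multiple of $q^{2\mu_1-1}\exp(2\int_0^ps)$. Also $Lf=(pq\varrho f')'/(2\varrho)$.

The first-jump decomposition behind (19) is valid against every smooth $\varphi$ on $[0,1]$. With $F=e^{-4\nu T_c}$ and (10), it gives

$$\int f_g\,L(\psi_g\varphi)\,d\pi=\int\psi_g\varphi H_g\,d\pi.$$

Hence $Lf_g=H_g$ in the interior.

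For $g=QQ$, the function $H_g$ is bounded near $0$, and we may take $\psi_g\varphi=1$ there. Integration by parts shows that $pq\varrho f'_{QQ}\to0$ as $p\to0$. Therefore

$$f'_{QQ}(p)=\frac2{q\,\omega(p)}\int_0^1y^{\theta-1}(\omega H_{QQ})(py)\,dy=O(1).\tag{25}$$

For every $g$, the differential equation gives $p^2|f_g''|\le C(1+p|f_g'|)$. Since $f_g$ is bounded, the mean value theorem and Gronwall's inequality on $[p/2,p]$ give $pf_g'=O(1)$.

Let $\Theta_iu=p^2u''+\theta pu'-i(i-1+\theta)u$. For $i\in\{1,2\}$ and bounded $R$, the bounded solutions of $\Theta_iu=R$ are

$$u=\text{const}\cdot p^i-\frac1{2i-1+\theta}\Bigl[p^i\int_p^{3/4}y^{-i-1}R\,dy+p^{1-i-\theta}\int_0^py^{i+\theta-2}R\,dy\Bigr].\tag{26}$$

Put $u=f_{PQ}-f_{QQ}$. Subtracting the two differential equations and multiplying by $2p/q$ gives

$$\Theta_1u=2(1-f_{QQ}(0))\,p+O(p^2+p|u|+p^2|u'|).$$

The right side is $O(p)$, so (26) gives $|u|+p|u'|=O(p\log(1/p))$. The remainder is then $O(p^2\log(1/p))$, and a second use of (26) gives the expansion in (24).

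To see that $\kappa_*>0$, note that the reversed diffusion, started in $(0,1/4]$, stays below $1/2$ for a fixed short time with probability bounded below. During that time the jump rates out of $QQ$ are bounded. Hence $f_{QQ}(0)<1$.

Similarly, $\Theta_2f_{PP}=-2-2\theta f_{PQ}+O(p)$. By (26), the function

$$\tilde u=f_{PP}-\frac{1+\theta f_{QQ}(0)}{1+\theta}$$

satisfies $|\tilde u|+p|\tilde u'|=O(p\log(1/p))$.

For $g=PP$ and $g=PQ$, these estimates give $|H_g|+p|H_g'|=O(\log(1/p))$. Then (23) follows from $Lf_g=H_g$ and its derivative. They also show that $H_{QQ}$ is Lipschitz. So $f''_{QQ}=O(1)$ by (25), and the differentiated equation gives $f'''_{QQ}=O(1/p)$. □

PROOF OF THEOREM 7.1. As in Lemma 2.4 of BES, the pair $(X^M(-t),G^M(t))$ is a Markov chain. Call its generator $A^M$. By reversibility, its first component has the forward generator $L^M$ of $X^M$. We first compute its rates for $p=jh\le1/2$.

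By (1), the number of $P$ alleles has birth and death rates

$$\tfrac12(M-j)(j+\theta)(1+O(h))\qquad\text{and}\qquad\tfrac12j(M-j)(1+O(h)).$$

Thus

$$\frac{\pi^M(j-1)}{\pi^M(j)}=a_j(1+O(h)),\qquad a_j=\frac j{j-1+\theta}=1+O(h/p).$$

A forward event from $j'$ to $j$ appears in reversed time with its rate multiplied by $\pi^M(j')/\pi^M(j)$. The offspring and its parent, or the gene that switched, are uniform among the genes of their types. Summing over $j'\in\{j-1,j,j+1\}$ gives the following rates, up to factors $1+O(h)$.

| Event for given lineages | Rate |
|---|---|
| Two in $P$ merge | $1+a_jq/p$ |
| One moves from $P$ to $Q$ | $\mu_2q+a_j(\mu_2q^2/p+rq)+O(h/p)$ |
| Two in $Q$ merge | $1+(p+\theta h)/q$ |
| One moves from $Q$ to $P$ | $\mu_1p+(p+\theta h)(\mu_1p/q+r)+O(h)$ |
| Mixed merger | $O(h/p)$ |

So the total rate of $g\to g'$ is

$$\lambda^M_{gg'}=a_j\lambda_{gg'}+O(h/p)\quad\text{if }n_P\ge1,\qquad\lambda^M_{gg'}=\lambda_{gg'}+O(h)\quad\text{if }n_P=0.\tag{27}$$

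*Upper bound.* By (23), a step $\pm h$ changes any $f_{g'}$ by $O(h\log M)$. The rates in (27) are $O(\iota)$, so

$$A^Mf(p,g)=L^Mf_g+\sum_{g'}\lambda^M_{gg'}(f_{g'}-f_g)+O(\iota h\log M).$$

By (5), (23) and Taylor's formula with integral remainder,

$$L^Mf_g=Lf_g+O(\iota h\log M).$$

This includes a step from $h$ to $0$, since the weights $1-y$ and $(1-y)^2$ in the remainders cancel the poles of $f_g''$ and $f_g'''$.

The factor $a_j$ in (27) is common to all $g'$. Moreover $\sum_{g'}\lambda_{gg'}(f_{g'}-f_g)=O(\log M)$ by (23). Replacing $\lambda^M$ by $\lambda$ therefore costs only $O(\iota h\log M)$. Together with the symmetric argument for $p\ge1/2$, this gives

$$|(A^M-4\nu)f|\le C\iota h\log M$$

at every state with two blocks. By Dynkin's formula,

$$|f^M_g(p)-f_g(p)|\le Ch\log M\;\mathbb E_{p,g}\int_0^{T_c}e^{-4\nu t}\iota\,dt.$$

To bound the expectation, consider the bounded function $\Phi=n_Pq+n_Qp$. For $p\le1/4$, moves from $P$ to $Q$ occur at rate at least $n_P/(Cp)$, and each lowers $\Phi$ by at least $1/3$. Mergers also lower $\Phi$, moves from $Q$ to $P$ have bounded rate, and $L^M\Phi$ is bounded. The case $p\ge3/4$ is symmetric, and in between the lineages jump at bounded rates. Hence $A^M\Phi\le C-\iota/C$, and Dynkin's formula bounds the expectation by a constant.

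*Lower bound.* From $(h,PQ)$ the chain moves to $(2h,PQ)$ at rate $\frac12(1+\theta)M+O(1)$. It moves to $(0,QQ)$ at rate $\frac12M+O(1)$. All other transitions have bounded rates. Since $(A^M-4\nu)f^M=0$,

$$(1+\theta)\bigl(f^M_{PQ}(2h)-f^M_{PQ}(h)\bigr)+f^M_{QQ}(0)-f^M_{PQ}(h)=O(h).$$

By (24), the same combination of values of $f$ equals $-\theta\kappa_*h\log M+O(h)$. As $\theta\kappa_*>0$, the error is at least $C^{-1}h\log M$ at one of these three states. □

## REFERENCES

André, M., Foutel-Rodier, F. and Schertzer, E. (2025). Moments of density-dependent branching processes and their genealogy. arXiv:2509.05231.

Athreya, S. R., Barlow, M. T., Bass, R. F. and Perkins, E. A. (2002). Degenerate stochastic differential equations and super-Markov chains. *Probab. Theory Related Fields* **123** 484–520.

Bansaye, V. (2021). Spine for interacting populations and sampling. arXiv:2105.03185.

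Barton, N. H. and Etheridge, A. M. (2004). The effect of selection on genealogies. *Genetics* **166** 1115–1131.

Barton, N. H., Etheridge, A. M. and Sturm, A. K. (2004). Coalescence in a random background. *Ann. Appl. Probab.* **14** 754–785.

Bogachev, V. I., Krylov, N. V. and Röckner, M. (2001). On regularity of transition probabilities and invariant measures of singular diffusions under minimal conditions. *Comm. Partial Differential Equations* **26** 2037–2080.

Braverman, A. and Gan, H. L. (2025). Steady-state Dirichlet approximation of the Wright–Fisher model using the prelimit generator comparison approach of Stein's method. *Adv. in Appl. Probab.* **57** 1321–1359.

Chen, P., Xiong, J., Xu, L. and Zheng, J. (2024). Quantitative diffusion approximation for the neutral $r$-alleles Wright–Fisher model with mutations. arXiv:2407.09102.

Depperschmidt, A., Greven, A. and Pfaffelhuber, P. (2012). Tree-valued Fleming–Viot dynamics with mutation and selection. *Ann. Appl. Probab.* **22** 2560–2615.

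Donnelly, P. and Kurtz, T. G. (1996). A countable representation of the Fleming–Viot measure-valued diffusion. *Ann. Probab.* **24** 698–742.

Donnelly, P. and Kurtz, T. G. (1999). Genealogical processes for Fleming–Viot models with selection and recombination. *Ann. Appl. Probab.* **9** 1091–1148.

Epstein, C. L. and Mazzeo, R. (2013). *Degenerate Diffusion Operators Arising in Population Biology*. Princeton Univ. Press.

Ethier, S. N. and Kurtz, T. G. (1986). *Markov Processes: Characterization and Convergence*. Wiley.

Ethier, S. N. and Norman, M. F. (1977). Error estimate for the diffusion approximation of the Wright–Fisher model. *Proc. Natl. Acad. Sci. USA* **74** 5096–5098.

Fan, W.-T. L. and Wakeley, J. (2023). Latent mutations in the ancestries of alleles under selection. arXiv:2306.08142.

Gackou, G., Guillin, A. and Personne, A. (2019). When can the discrete Moran process may be replaced by Wright–Fisher diffusion? arXiv:1905.04040.

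Harris, S. C. and Roberts, M. I. (2017). The many-to-few lemma and multiple spines. *Ann. Inst. H. Poincaré Probab. Statist.* **53** 226–242.

Hudson, R. R. and Kaplan, N. L. (1988). The coalescent process in models with selection and recombination. *Genetics* **120** 831–840.

Kaplan, N. L., Darden, T. and Hudson, R. R. (1988). The coalescent process in models with selection. *Genetics* **120** 819–829.

Krone, S. M. and Neuhauser, C. (1997). Ancestral processes with selection. *Theoret. Population Biol.* **51** 210–237.

Ladyženskaja, O. A., Solonnikov, V. A. and Ural'ceva, N. N. (1968). *Linear and Quasi-linear Equations of Parabolic Type*. Amer. Math. Soc.

Möhle, M. (2000). Total variation distances and rates of convergence for ancestral coalescent processes in exchangeable population models. *Adv. in Appl. Probab.* **32** 983–993.

Nitsche, J. A. and Schatz, A. H. (1974). Interior estimates for Ritz–Galerkin methods. *Math. Comp.* **28** 937–958.

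Taylor, J. E. (2007). The common ancestor process for a Wright–Fisher diffusion. *Electron. J. Probab.* **12** 808–847.
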